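# The spherical Sherrington–Kirkpatrick model with a diagonal potential: the full fluctuation phase diagram and its critical windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the free energy fluctuations of the spherical SK model with coupling matrix $W+\lambda V$ for every Jacobi law of the potential, every coupling $\lambda>0$ and every temperature, including the critical lines and the windows around them. Off one critical half-line, the law of the potential may be any nondegenerate compactly supported law. The Wigner matrix needs only $4+\varepsilon$ moments. These results follow from a non-asymptotic formula for the free energy and the top eigenvalue of $W+D$, valid for every real diagonal matrix $D$.

## 1. Results

Let $W$ be an $N\times N$ real symmetric matrix whose entries $W_{ij}$, $i\le j$, are independent and centered. Throughout we assume, for some $\eta\in(0,\frac12]$,
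$$
\mathbb E W_{ij}^2=\frac1N\quad(i\ne j),\qquad \mathbb E|\sqrt N\,W_{ij}|^{4+2\eta}\le C_0\quad(\text{all } i,j).
$$
For a real diagonal matrix $D$, let $H=W+D$, let $\Lambda$ be its largest eigenvalue, and put
$$
F_N=\frac1N\log\int_{S^{N-1}}e^{N\beta\langle\omega,H\omega\rangle}\,d\omega ,
$$
where $d\omega$ is the uniform probability measure on the unit sphere. The main case is $D=\lambda\operatorname{diag}(v_1,\dots,v_N)$, with $v_i$ i.i.d. of law $\mu$ and independent of $W$.

### 1.1 Previous results

For $D=0$, Baik and Lee [BL] proved Gaussian fluctuations of order $N^{-1}$ at high temperature and Tracy–Widom fluctuations of order $N^{-2/3}$ at low temperature. Landon [La] treated the critical temperature.

For a random potential, the best result I know of is that of Lee and Li [LL]. They assume that $W$ has subexponential tails and that $\mu$ is a centered Jacobi law, with density proportional to $d(v)(1+v)^a(1-v)^b$ on $[-1,1]$, where $d>0$ is $C^1$. They also assume $\lambda>\max(\lambda_-,\lambda_+)$, where $\lambda_\pm^2=\mathbb E(1\mp v)^{-2}$. They prove:

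* Gaussian fluctuations of order $N^{-1/2}$ if $\beta<\beta_c$, $a>1$ and $b>37/3$;
* Weibull fluctuations of order $N^{-1/(b+1)}$ if $\beta>\beta_c$, $b>11$ and $1<a<(b^2-6b-7)/4$.

They expect that the conditions on $a,b$ can be relaxed, and that the fluctuations are Gaussian for $\lambda<\lambda_+$.

On the spectral side, Lee and Schnelli [LS] found the law of $\Lambda$ for $b>1$ and $\lambda\ne\lambda_+$. Ji and Lee [JL] proved a CLT for linear statistics when the edges are of square-root type. Aggarwal and Huang [AH] proved edge rigidity for Dyson Brownian motion with general initial data, under a lower bound on the initial density at the edge.

### 1.2 The phase diagram

Let $\mu$ be **any** compactly supported law that is not a point mass, shifted so that $\max\operatorname{supp}\mu=1$. Write $x=1-v$, $x_i=1-v_i$ and $x_{\min}=\min_i x_i$. For $y\ge0$ set
$$
M_k(y)=\mathbb E(x+y)^{-k},\qquad M_k=M_k(0),\qquad \lambda_+=\sqrt{M_2}\in(0,\infty],
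$$
$$
A(y)=\beta-\frac{M_1(y)}{2\lambda},\qquad B(y)=1-\frac{M_2(y)}{\lambda^2},
$$
$$
\Phi(y)=\beta^2-\tfrac12\log(2e\beta\lambda)+\beta\lambda(1+y)-\tfrac12\mathbb E\log(x+y)-A(y)^2 .
$$
Both $A$ and $B$ are strictly increasing. Let $y_*$ be the least $y\ge0$ with $B(y)\ge0$, and $y_0$ the least $y\ge y_*$ with $A(y)\ge 0$. Define
$$
\beta_c=\frac{M_1(y_*)}{2\lambda},\qquad F(\beta,\lambda)=\Phi(y_0),\qquad f(x)=\frac{(\beta-\beta_c)_+}{\lambda(x+y_0)}-\frac12\log(x+y_0).
$$
Let $\mathcal G$ be a centered Gaussian variable with variance $\operatorname{Var}f(x)$. This variance is finite because $M_2(y_0)\le\lambda^2$, and positive because $f$ is strictly decreasing.

These $\beta_c$ and $F$ are the ones in [LL]. Indeed, at $z=\lambda(1+y)+M_1(y)/\lambda$ with $y\ge y_*$, Pastur's equation for the limiting spectral law reads $\int(z-t)^{-1}d\mu_{fc}=M_1(y)/\lambda$. Integrating it gives $\int\log(z-t)\,d\mu_{fc}=\mathbb E\log(\lambda(x+y))+M_1(y)^2/(2\lambda^2)$.

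Some statements use the tail condition
$$
\mathbb P(x\le s)\sim c_\mu s^{b+1}\quad(s\downarrow0),\qquad c_\mu>0,\ b>-1. \tag{$T_b$}
$$
Every Jacobi law satisfies it. Under $(T_b)$, $\lambda_+<\infty$ exactly when $b>1$. Put $a_N=N^{-1/(b+1)}$, and let $\Xi\ge 0$ be a Weibull variable independent of $\mathcal G$, with $\mathbb P(\Xi>s)=\exp(-c_\mu s^{b+1})$.

**Theorem 1.** Fix $\beta,\lambda>0$ and write $F=F(\beta,\lambda)$.

**(a)** If $\beta\le\beta_c$ or $\lambda<\lambda_+$, then $\sqrt N(F_N-F)\Rightarrow\mathcal G$.

**(b)** If $\beta>\beta_c$ and $\lambda>\lambda_+$, then
$$
\frac{F-F_N}{1-\max_i v_i}\ \longrightarrow\ \Theta:=(\beta-\beta_c)\frac{\lambda^2-\lambda_+^2}{\lambda}\quad\text{in probability.}
$$
Under $(T_b)$ it follows that $N^{1/(b+1)}(F_N-F)\Rightarrow-\Theta\,\Xi$.

**(c)** If $\beta>\beta_c$, $\lambda=\lambda_+$ and $(T_b)$ holds, then $\sqrt N(F_N-F)\Rightarrow\mathcal G$.

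For Jacobi laws this covers all $a,b>-1$ and all $\beta,\lambda>0$. It contains both main theorems of [LL] and proves their prediction for $\lambda<\lambda_+$. The Weibull phase exists if and only if $b>1$, and the lower edge plays no role.

### 1.3 The critical windows

Put $\mathcal G_N=N^{-1/2}\sum_i(f(x_i)-\mathbb Ef(x))$. Let $M_3^\circ=M_3$ if $b>2$, and $M_3^\circ=0$ otherwise.

**Theorem 2.** Assume $(T_b)$ with $b>1$, and let $(\beta_N,\lambda_N)\to(\beta,\lambda)\in(0,\infty)^2$ at any rate. Define
$$
\tilde A(s)=\beta_N-\frac{M_1+M_2s}{2\lambda_N},\qquad \tilde B(s)=1-\frac{M_2+2M_3^\circ s}{\lambda_N^2},\qquad \mathcal J_N=\lambda_N\int_0^{x_{\min}}\tilde A(s)_+\tilde B(s)_+\,ds .
$$
Then the free energy at $(\beta_N,\lambda_N)$ satisfies
$$
F_N=F(\beta_N,\lambda_N)+N^{-1/2}\mathcal G_N-\mathcal J_N+o_P\big(N^{-1/2}+\mathcal J_N\big),
$$
and $(\mathcal G_N,\,x_{\min}/a_N)\Rightarrow(\mathcal G,\Xi)$.

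The substitution $s\mapsto a_Ns$ in $\mathcal J_N$ gives the following limits. Here $t,t'\in\mathbb R$ and $\bar F_N=F_N-F(\beta_N,\lambda_N)$.

**Corollary.** In (i) and (ii), let $\delta_N=\max(a_N,\,N^{-1/2}/a_N)$.

(i) *Critical temperature.* If $\lambda_N=\lambda>\lambda_+$ and $\beta_N=\beta_c+t\delta_N$, then
$$
\frac{\bar F_N}{a_N\delta_N}\Rightarrow \mathbf 1_{b\le3}\,\mathcal G-\frac{\lambda^2-\lambda_+^2}{\lambda}\int_0^\Xi\Big(t-\mathbf 1_{b\ge3}\frac{\lambda_+^2}{2\lambda}s\Big)_+ds .
$$

(ii) *Critical coupling.* If $\beta_N=\beta>\beta_c=M_1/(2\lambda_+)$ and $\lambda_N=\lambda_++t\delta_N$, then
$$
\frac{\bar F_N}{a_N\delta_N}\Rightarrow \mathbf 1_{b\le3}\,\mathcal G-2(\beta-\beta_c)\int_0^\Xi\Big(t-\mathbf 1_{b\ge3}\frac{M_3^\circ}{\lambda_+}s\Big)_+ds .
$$

(iii) *The doubly critical point.* Let $\delta_N=\max(a_N,\,N^{-1/4}a_N^{-1/2})$. If $\lambda_N=\lambda_++t'\delta_N$ and $\beta_N=M_1/(2\lambda_N)+t\delta_N$, then
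$$
\frac{\bar F_N}{a_N\delta_N^2}\Rightarrow \mathbf 1_{b\le5}\,\mathcal G-2\int_0^\Xi\Big(t-\mathbf 1_{b\ge5}\frac{\lambda_+}{2}s\Big)_+\Big(t'-\mathbf 1_{b\ge5}\frac{M_3^\circ}{\lambda_+}s\Big)_+ds .
$$

Thus there are two further thresholds, $b=3$ and $b=5$. Below the threshold, the crossover law is a Gaussian minus an independent Weibull variable. Above it, the crossover law is bounded and has an atom.

### 1.4 Arbitrary deterministic potentials

For $D=\operatorname{diag}(d_1,\dots,d_N)$ and $w>\max_i d_i$, put
$$
\ell(w)=\frac1N\sum_i\log(w-d_i),\qquad g=\ell',\qquad \psi(w)=w+g(w),\qquad \Gamma(w)=\beta-\tfrac12 g(w),
$$
$$
\Psi(w)=\beta^2-\tfrac12\log(2e\beta)+\beta w-\tfrac12\ell(w)-\Gamma(w)^2 .
$$
Then $\Psi'=\Gamma\psi'$. Let $w_*$ be the unique zero of $\psi'$, and $w_\beta$ the least $w\ge w_*$ with $\Gamma(w)\ge0$. The weights $p_i=1/(N(w_*-d_i)^2)$ sum to one. Set
$$
\sigma=\Big(\sum_i p_i^{3/2}\Big)^{2/3}\le(\max_ip_i)^{1/3}\le 1,\qquad \kappa=\sqrt{\sigma/N}.
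$$

**Theorem 3.** There is $C=C(\eta,C_0)$ with the following property. For all $N\ge2$, all real diagonal $D$, all $\beta>0$ and all $K\ge1$, with probability at least $1-CK^{-\eta}$,
$$
|\Lambda-\psi(w_*)|\le CK^2\kappa \tag{1}
$$
and, provided $K\le\beta\sqrt N/2$,
$$
|F_N-\Psi(w_\beta)|\le CK^3\Big(\Gamma(w_*)_+\,\kappa+(1+\beta^{-2})\frac{\log N}N\Big). \tag{2}
$$

Both error terms in (2) are attained at $D=0$, where $\kappa=N^{-2/3}$. The first is attained for $\beta>\frac12$ by [BL]. The second is attained at $\beta=\frac12$, where [La] finds a shift of $-\log N/(12N)$.

The moment exponent cannot be lowered below $4$. If the entries $\sqrt NW_{ij}$ are i.i.d. with tail index in $(2,4)$, then $\max|W_{ij}|\to\infty$. Hence $\Lambda\to\infty$, and $F_N\to\infty$ by Lemma 6 below and Jensen's inequality. Compare [SS].

### 1.5 Method

We add the rows of $H$ one at a time, in increasing order of $d_i$, and follow a real barrier above the spectrum. Barriers defined by Stieltjes transforms come from Batson–Spielman–Srivastava [BSS], and were used for random updates by Srivastava–Vershynin [SV]. The motion of our barrier is a discrete analogue of the method of characteristics for Dyson Brownian motion [HL]. The main new step is the multiscale minimum principle of Section 3, which closes the estimates on the real axis. No local law or rigidity theorem is used.

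In Sections 2–4, $D$ is deterministic and constants $C$ depend only on $\eta$ and $C_0$.

## 2. Adding one row

Let $H_k$ be the top-left $k\times k$ block of $H$, and $\Lambda_k$ its largest eigenvalue, with $\Lambda_0=-\infty$. The function
$$
\phi_k(z)=z-\frac1N\operatorname{Tr}(z-H_k)^{-1}
$$
is an increasing concave bijection from $(\Lambda_k,\infty)$ onto $\mathbb R$. Its inverse $Z_k$, the barrier, is increasing and convex, and $Z_k(u)>\Lambda_k$ for all $u$. Put
$$
\mathcal L_k(u)=\max_{z>\Lambda_k}\Big\{\frac1N\log\det(z-H_k)-\frac{(z-u)^2}2\Big\}. \tag{3}
$$
The maximum is attained at $z=Z_k(u)$. In particular $Z_0(u)=u$ and $\mathcal L_0=0$.

Fix $k<N$ and an $H_k$-measurable point $u>d_{k+1}$. Write $\mathbb E_k,\mathbb P_k$ for conditioning on $H_k$. Set $z=Z_k(u)$, $G=(z-H_k)^{-1}$, $\rho=\|G\|$ (zero if $k=0$), and
$$
\gamma=\frac1{u-d_{k+1}},\qquad Q=1+\frac1N\operatorname{Tr}G^2=\frac1{Z_k'(u)},\qquad \epsilon=\gamma\sqrt{\frac QN},\qquad \theta=\frac{\rho}{\sqrt{NQ}}\le1 .
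$$
With $\mathbf w=(W_{i,k+1})_{i\le k}$, the Schur complement
$$
s(\zeta)=\frac{\det(\zeta-H_{k+1})}{\det(\zeta-H_k)}=\zeta-d_{k+1}-W_{k+1,k+1}-\langle \mathbf w,(\zeta-H_k)^{-1}\mathbf w\rangle
$$
is increasing and concave on $(\Lambda_k,\infty)$. There it is positive exactly when $\zeta>\Lambda_{k+1}$. Define
$$
\alpha=1-\gamma s(z),\qquad \chi=s'(z)/Q-1 .
$$
We call step $k$ **good at $u$** if $|\alpha|\le\frac12$ and $\epsilon(1+|\chi|)\le\frac14$.

**Lemma 4.** We have $\mathbb E_k\alpha=\mathbb E_k\chi=0$ and
$$
\mathbb E_k\alpha^2\le C\epsilon^2,\qquad \mathbb E_k\chi^2\le C\theta^2,\qquad \mathbb P_k(\text{step $k$ is not good})\le C\epsilon^{2+\eta}.
$$
On a good step,
$$
Z_{k+1}(u)-Z_k(u)=\frac\gamma N(1+\alpha+\chi+\mathcal E),\qquad N\big(\mathcal L_{k+1}(u)-\mathcal L_k(u)\big)=\log(u-d_{k+1})-\alpha+\mathcal E'.
$$
Setting $\mathcal E=\mathcal E'=0$ on other steps, we have $\mathbb E_k|\mathcal E|\le C\epsilon(\epsilon+\theta)$ and $\mathbb E_k|\mathcal E'|\le C\epsilon^2$.

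*Proof.* For a deterministic symmetric matrix $S$, the standard moment bound for quadratic forms [BS, Lemma B.26] gives
$$
\big\|\langle\mathbf w,S\mathbf w\rangle-\tfrac1N\operatorname{Tr}S\big\|_{L^{2+\eta}}\le \frac CN(\operatorname{Tr}S^2)^{1/2}.
$$
Since $\phi_k(z)=u$,
$$
\alpha=\gamma\Big(W_{k+1,k+1}+\langle\mathbf w,G\mathbf w\rangle-\tfrac1N\operatorname{Tr}G\Big),\qquad \chi=Q^{-1}\Big(\langle\mathbf w,G^2\mathbf w\rangle-\tfrac1N\operatorname{Tr}G^2\Big).
$$
These variables are conditionally centered. Their conditional $L^{2+\eta}$ norms are at most $C\epsilon$ and $C\theta$, the latter because $\operatorname{Tr}G^4\le\rho^2NQ$. The probability bound follows from Markov's inequality if $\epsilon\le\frac18$, and is trivial otherwise.

Suppose the step is good. Then $s(z)>0$, so $z>\Lambda_{k+1}$. Since $\phi_{k+1}=\phi_k-s'/(Ns)$, the increment $\Delta=Z_{k+1}(u)-z$ is positive and solves
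$$
\phi_k(z+\Delta)-\phi_k(z)=\frac{s'(z+\Delta)}{N\,s(z+\Delta)} .
$$
By the spectral theorem, the left side lies between $Q\Delta/(1+\rho\Delta)$ and $Q\Delta$. Moreover,
$$
(1+\rho\Delta)^{-2}s'(z)\le s'(z+\Delta)\le s'(z),\qquad s(z)\le s(z+\Delta)\le s(z)+\Delta s'(z).
$$
Put $\nu=(1+\chi)/(1-\alpha)>0$ and $\Delta_0=\gamma\nu/N=s'(z)/(NQs(z))$. The preceding bounds give
$$
\frac{\Delta_0}{(1+\rho\Delta)^2\,(1+\Delta s'(z)/s(z))}\le\Delta\le\Delta_0(1+\rho\Delta).
$$
We have $\rho\Delta_0=\epsilon\theta\nu\le\frac12$ and $\Delta_0s'(z)/s(z)=\epsilon^2\nu^2$. Hence $\Delta\le2\Delta_0$, and then
$$
|N\Delta/\gamma-\nu|\le4\epsilon\theta\nu^2+2\epsilon^2\nu^3 .
$$
Also $\nu-(1+\alpha+\chi)=\alpha(\alpha+\chi)/(1-\alpha)$. On a good step $\nu\le2(1+|\chi|)$ and $\epsilon^2\nu^3\le C(\epsilon^2+\epsilon\chi^2)$. Taking conditional expectations proves the bound on $\mathcal E$.

Finally, use $z$ as a test point in (3) for $\mathcal L_{k+1}$, and $z+\Delta$ as a test point for $\mathcal L_k$. This gives
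$$
\log s(z)\le N\big(\mathcal L_{k+1}(u)-\mathcal L_k(u)\big)\le\log s(z+\Delta)\le\log s(z)+2\epsilon^2\nu^2 .
$$
Since $s(z)=(u-d_{k+1})(1-\alpha)$, the bound on $\mathcal E'$ follows. ∎

## 3. Following the barrier

Permuting the indices and shifting $D$, assume from here through Section 4 that $d_1\le\dots\le d_N$ and $w_*=0$. Put
$$
h=(N\sigma)^{-1/2},\qquad \psi_k(u)=u+\frac1N\sum_{i\le k}\frac1{u-d_i},\qquad X_k=Z_k-\psi_k .
$$
Note that $\kappa=\sigma h=1/(Nh)$ and $X_0=0$.

**Proposition 5.** Let $K\ge1$ and let $u\ge2Kh$ be deterministic. With probability at least $1-CK^{-\eta}$, all $N$ steps are good at $u$, and
$$
\max_{k\le N}|X_k(u)|\le K\kappa,\qquad |\mathcal L_N(u)-\ell(u)|\le K\frac{\log N}N .
$$

To use Lemma 4 we need a lower bound on $Z_k'$. We obtain it from the first-order condition at a minimum of $X_k$ plus a linear function.

*Proof.* **Step 1: deterministic estimates.** Put
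$$
\pi_i=p_i/\sigma,\qquad t_k=\sum_{i>k}\pi_i,\qquad \bar t_k=\max(t_k,1).
$$
The $\pi_i$ are nondecreasing, $\sum_i\pi_i^{3/2}=1$, and $d_i=-h/\sqrt{\pi_i}$. Consequently
$$
\sqrt{\pi_{k+1}}\le1/\bar t_k . \tag{4}
$$
Since $t_k-t_{k+1}=\pi_{k+1}$, every nonincreasing $\varphi\ge0$ satisfies
$$
\sum_{k<N}\pi_{k+1}\varphi(t_k)\le\int_0^{1/\sigma}\varphi(t)\,dt. \tag{5}
$$

Let $T_j=4^jK$. Define intervals $I_j=[u_j^-,u_j^+]$ by
$$
I_0=[Kh,\,2Kh],\qquad I_j=[-T_jh/32,\,-T_jh/64]\quad(j\ge1).
$$
Level $0$ is *active* at all times $k\le N$. Level $j\ge1$ is active at time $k$ if $t_k\ge T_j/4$. Discard the levels that are never active. Each remaining level $j$ is active on a deterministic time interval $0\le k\le n_j$. Let $j(k)$ be the highest level active at time $k$, so that $t_k<T_{j(k)}$.

We claim that if level $j$ is active at time $k$ and $u\ge u_j^-$, then
$$
\psi_k'(u)\ge\tfrac12\sigma\bar t_k,\qquad\text{and, for } k<N,\qquad 0<\frac{h}{u-d_{k+1}}\le C\min\big(\sqrt{\pi_{k+1}},\,T_j^{-1}\big). \tag{6}
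$$
We use the formula
$$
\psi_k'(yh)=\sigma\Big[t_k+\sum_{i\le k}\pi_i\big(1-(1+y\sqrt{\pi_i})^{-2}\big)\Big],
$$
whose right side increases in $y$.

If $j\ge1$, then $t_k\ge 1$ and $y\ge-t_k/8$. By (4), $y\sqrt{\pi_i}\ge-\frac18$ for all $i\le k+1$. Since $(1-r)^{-2}-1\le3r$ on $[0,\frac18]$, the bracket is at least $\frac58t_k$. Also $h/(u-d_{k+1})\le\frac87\sqrt{\pi_{k+1}}$ and $\sqrt{\pi_{k+1}}\le 4/T_j$.

If $j=0$, then $y\ge K\ge1$. Since $1-(1+r)^{-2}\ge\frac34r$ on $[0,1]$, the bracket is at least $t_k+\frac34\sum_{i\le k}\pi_i^{3/2}\ge\frac34\bar t_k$. Also $u-d_{k+1}\ge Kh+h/\sqrt{\pi_{k+1}}$. This proves (6).

**Step 2: the minimum principle.** For $k\le n_j$ let
$$
Y_{j,k}=\min_{u\in I_j}\Big\{X_k(u)+\frac\sigma4(u-u_j^-)\Big\},
$$
and let $\hat u_{j,k}$ be the smallest minimizer. Define the stopping time
$$
\tau=\min\{k:\ \hat u_{j(k),k}=u^+_{j(k)}\},\qquad \min\emptyset=\infty.
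$$
A *level-$j$ track* is a sequence $(u_k)_{k\le n_j}$ of one of two kinds: either $u_k=\hat u_{j,k}$ for all $k$, or $u_k$ equals a fixed deterministic number $\ge u_j^+$.

Fix such a track and a time $k<\tau\wedge n_j$. Write $\gamma_k,\epsilon_k,\theta_k,\dots$ for the quantities of Section 2 at $u_k$, and put $i=j(k)\ge j$.

The minimizer $\hat u_{i,k}$ is not the right endpoint of $I_i$, so $X_k'+\sigma/4\ge0$ there. By (6) and the convexity of $Z_k$,
$$
Z_k'(u)\ge\tfrac14\sigma\bar t_k\qquad\text{for all }u\ge\hat u_{i,k}. \tag{7}
$$
Since $u_k\ge\hat u_{i,k}$ and $Nh^2\sigma=1$, (6) and (7) give
$$
\frac{\gamma_k}N\le C\kappa\sqrt{\pi_{k+1}},\qquad \epsilon_k^2\le\frac{C\min(\pi_{k+1},T_j^{-2})}{\bar t_k}. \tag{8}
$$

Next we show that
$$
\theta_k\le Ct_k^{-3/2}\qquad\text{if }t_k\ge T_j. \tag{9}
$$
We may assume $k\ge1$. If $t_k\ge T_j$, then $i>j$, so
$$
u_k\ge u_{i-1}^-\ge u_i^++2\delta,\qquad\text{where }\delta=t_kh/256 .
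$$
Put $e(u)=Z_k(u)-\Lambda_k>0$. As a function of $u$,
$$
N\theta^2=Z_k'/e^2=-(1/e)' .
$$
This function is nonincreasing. Indeed, its reciprocal is $e^2+\frac1N\sum_\xi e^2/(e+\Lambda_k-\xi)^2$, summed over the eigenvalues $\xi$ of $H_k$, and this increases with $e$. Integrating over $[u_i^++\delta,\,u_i^++2\delta]$ and using (7),
$$
\delta N\theta_k^2\le\frac1{e(u_i^++\delta)}\le\frac1{\delta Z_k'(u_i^+)}\le\frac4{\delta\sigma t_k}.
$$
This is (9).

By (4), (8), (9) and $\theta_k\le1$, we conclude that $\epsilon_k+\theta_k\le C\varphi_j(t_k)$, where $\varphi_j(t)=1$ for $t<T_j$ and $\varphi_j(t)=t^{-3/2}$ for $t\ge T_j$.

**Step 3: summing along a track.** All sums here run over $k<\tau\wedge n_j$. By (5) and (8), the following bounds hold surely:
$$
\sum\epsilon_k^{2+\eta}\le CT_j^{-\eta}\int_0^\infty\max(t,1)^{-1-\eta/2}dt\le CT_j^{-\eta},
$$
$$
\sum\Big(\frac{\gamma_k}N\Big)^2(\epsilon_k+\theta_k)^2\le C\kappa^2\int_0^\infty\varphi_j^2\,dt\le C\kappa^2T_j,
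$$
$$
\sum\frac{\gamma_k}N\,\epsilon_k(\epsilon_k+\theta_k)\le C\kappa\int_0^\infty t^{-1/2}\varphi_j\,dt\le C\kappa\sqrt{T_j}.
$$
Now apply Lemma 4. The first bound controls the probability that some step is not good. On a good step,
$$
(X_{k+1}-X_k)(u_k)=\frac{\gamma_k}N(\alpha_k+\chi_k+\mathcal E_k).
$$
Apply Doob's inequality to the stopped martingale $\sum\gamma_k(\alpha_k+\chi_k)/N$, and Markov's inequality to $\sum\gamma_k|\mathcal E_k|/N$. Outside an event of probability $C(T_j^{-\eta}+T_j^{-1}+T_j^{-1/2})\le CT_j^{-\eta}$, all steps of the track before $\tau\wedge n_j$ are good, and
$$
\max_{n\le\tau\wedge n_j}\Big|\sum_{k<n}(X_{k+1}-X_k)(u_k)\Big|\le\frac{T_j\kappa}{1000}. \tag{10}
$$

**Step 4: conclusion.** Since $\sum_jT_j^{-\eta}\le CK^{-\eta}$, we may assume that the conclusion of Step 3 holds for the tracks $\hat u_{j,k}$ and $u_j^+$ at every level, and for the constant level-$0$ track $u$.

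Suppose $\tau\le N$, and let $j=j(\tau)$, so that $\tau\le n_j$. We have $Y_{j,0}=0$ and
$$
Y_{j,k+1}-Y_{j,k}\le(X_{k+1}-X_k)(\hat u_{j,k}).
$$
So (10) gives $Y_{j,\tau}\le T_j\kappa/1000$. On the other hand, the definition of $\tau$ and (10) for the track $u_j^+$ give
$$
Y_{j,\tau}=X_\tau(u_j^+)+\frac\sigma4|I_j|\ge-\frac{T_j\kappa}{1000}+\frac{T_j\kappa}{256}.
$$
This is a contradiction. Hence $\tau=\infty$, all steps are good at $u$, and (10) bounds $X_k(u)$.

Along the track $u$, (5) and (8) also give $\sum\epsilon_k^2\le C(1+\log(1/\sigma))\le C\log N$, because $\sigma\ge\max_i p_i\ge1/N$. On the event just constructed,
$$
N(\mathcal L_N(u)-\ell(u))=\sum(-\alpha_k+\mathcal E_k').
$$
By the Chebyshev and Markov inequalities, this stopped sum exceeds $K\log N$ in absolute value with probability at most $C/K$. ∎

## 4. Proof of Theorem 3

Enlarging $C$, we may assume $K\ge500$. We apply Proposition 5 at five deterministic points at most, and work on the event where all its conclusions hold.

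Put $L=\psi(0)$. We have $\psi'(0)=0$, and $0\le\psi''\le\psi''(0)=2\sigma/h$ on $[0,\infty)$. Hence
$$
0\le\psi(yh)-L\le y^2\kappa\qquad(y\ge0). \tag{11}
$$

### 4.1 The largest eigenvalue

The upper bound is immediate: $\Lambda<Z_N(2Kh)\le L+5K^2\kappa$. For the lower bound there are two cases.

*Case $|d_N|\ge Kh$.* Let $z_m=Z_N((m+1)Kh)$ for $m=1,2,3$. Then $|z_m-L|\le CK^2\kappa$. On $[0,4Kh]$ we have $\psi''\ge5^{-3}\psi''(0)$, so
$$
z_3-2z_2+z_1\ge\tfrac2{125}K^2\kappa-4K\kappa\ge\tfrac1{125}K^2\kappa .
$$
For $m=1,2$, summing over the eigenvalues $\xi$ of $H$,
$$
Kh=\phi_N(z_{m+1})-\phi_N(z_m)=(z_{m+1}-z_m)\Big(1+\frac1N\sum_\xi\frac1{(z_m-\xi)(z_{m+1}-\xi)}\Big).
$$
Comparing the two brackets term by term gives
$$
\frac{z_3-z_2}{z_2-z_1}\le\frac{z_3-\Lambda}{z_1-\Lambda},\qquad\text{that is,}\qquad z_1-\Lambda\le\frac{(z_3-z_1)(z_2-z_1)}{z_3-2z_2+z_1}\le CK^2\kappa .
$$

*Case $|d_N|<Kh$.* Let $z_1=Z_{N-1}(2Kh)$ and $z_2=Z_{N-1}(18Kh)$. At these two arguments $|\psi-\psi_{N-1}|\le\kappa$, so $|z_m-L|\le CK^2\kappa$. The last step is good at both points, so its Schur complement satisfies
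$$
s(z_1)\le\tfrac32\cdot3Kh,\qquad s(z_2)\ge\tfrac12\cdot18Kh\ge2s(z_1).
$$
The function $s$ is positive and concave on $(\Lambda,\infty)$. If $2z_1-z_2>\Lambda$, this would give $2s(z_1)>s(z_2)$. Hence $\Lambda\ge2z_1-z_2\ge L-CK^2\kappa$.

This proves (1).

### 4.2 The free energy

For $z>\Lambda$ let
$$
R(z)=\beta z-\frac1{2N}\log\det(z-H)-\frac12\log(2e\beta),\qquad m(z)=\frac1N\operatorname{Tr}(z-H)^{-1}.
$$
The function $R$ is convex, $R'=\beta-m/2$, and its minimizer $z_\beta$ satisfies $m(z_\beta)=2\beta$. The next lemma is a uniform finite-$N$ version of the known asymptotics of rank-one spherical integrals [GM, BL].

**Lemma 6.** For every real symmetric $H$, every $\beta>0$ and $N\ge2$,
$$
0\le R(z_\beta)-F_N\le C\frac{\log N}N,
$$
where $C$ is an absolute constant.

*Proof.* Let $S=2\beta(z_\beta-H)$, so that $\operatorname{Tr}S^{-1}=N$. Let $\vartheta$ be uniform on the sphere. Then $S^{-1/2}\vartheta/|S^{-1/2}\vartheta|$ has density $(\det S)^{1/2}\langle\omega,S\omega\rangle^{-N/2}$, as one sees by writing a Gaussian vector of covariance $S^{-1}$ in polar coordinates. Therefore
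$$
e^{NF_N}=e^{NR(z_\beta)}\,\mathbb E\big[(te^{1-t})^{N/2}\big],\qquad t=\frac1{1+U},\quad U=\langle\vartheta,S^{-1}\vartheta\rangle-1 .
$$
The integrand is at most $1$, and it is bounded below by an absolute positive constant when $|U|\le1/N$. So it suffices to show that $q:=\mathbb P(|U|\le1/N)\ge N^{-8}/64$.

We have $\mathbb EU=0$, $|U|\le N$ and $|\nabla U|\le2N$. Assume $q\le\frac14$. Then $\mathbb EU_+=\mathbb EU_-\ge3/(8N)$, so each of the events $\{\pm U>1/N\}$ has probability at least $1/(8N^2)$. Let $\varphi$ be $NU$ truncated to $[-1,1]$. The Poincaré inequality on the sphere gives
$$
\frac1{16N^4}\le\operatorname{Var}\varphi\le\frac{\mathbb E|\nabla\varphi|^2}{N-1}\le4N^4q. \qquad∎
$$

Now take $u=\max(w_\beta,2Kh)$ and $z=Z_N(u)$. We have $\Gamma(w_\beta)=\Gamma(0)_+$, and $0\le\Gamma'\le\frac12$ on $[0,\infty)$. Together with $\Psi'=\Gamma\psi'$ and (11), this gives
$$
0\le\Gamma(u)\le\Gamma(0)_++Kh,\qquad 0\le\Psi(u)-\Psi(w_\beta)\le4K^2\kappa\,\Gamma(u). \tag{12}
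$$
Since $m(z)=z-u$, we have $|R'(z)-\Gamma(u)|=\frac12|X_N(u)|\le K\kappa/2$. By (3),
$$
R(z)-\Psi(u)=-\tfrac12\big(\mathcal L_N(u)-\ell(u)\big)-\big(R'(z)^2-\Gamma(u)^2\big).
$$
Hence
$$
|R(z)-\Psi(u)|\le K\frac{\log N}N+K\kappa\,\Gamma(u)+K^2\kappa^2. \tag{13}
$$
It remains to bound $R(z)-R(z_\beta)$. By convexity it lies between $0$ and $|R'(z)|\,|z-z_\beta|$.

Suppose $R'(z)>K\kappa$. Then $\Gamma(u)\ge R'(z)/2>0$, which forces $u=2Kh$. Also $\Lambda<z_\beta<z$. By (1), $R(z)-R(z_\beta)\le CK^2\kappa\,\Gamma(u)$.

Otherwise $|m(z)-2\beta|\le2K\kappa\le\beta$. By Cauchy–Schwarz, $(1/m)'\ge1$. So $|z-z_\beta|\le|1/m(z)-1/(2\beta)|$, and $R(z)-R(z_\beta)\le K^2\kappa^2/\beta^2$.

Combining these bounds with (12), (13) and Lemma 6, and using $\kappa h=1/N$ and $\kappa^2\le1/N$, proves (2). ∎

## 5. Random potentials

Let $(\beta_N,\lambda_N)\to(\beta,\lambda)\in(0,\infty)^2$. In this section $A,B,\Phi$ are formed with $(\beta_N,\lambda_N)$, and $y_N$ is the least $y\ge0$ with $A(y),B(y)\ge0$. Thus $F(\beta_N,\lambda_N)=\Phi(y_N)$. The symbols $y_*,y_0,f$ refer to the limiting parameters.

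A hat means that $\mathbb E$ is replaced by the average over $x_1,\dots,x_N$. The hatted functions are defined for all $y>-x_{\min}$. For $d_i=\lambda_Nv_i$ and $w=\lambda_N(1+y)$,
$$
\Gamma(w)=\hat A(y),\qquad \psi'(w)=\hat B(y),\qquad \Psi(w)=\hat\Phi(y),\qquad \hat\Phi'=\lambda_N\hat A\hat B .
$$
Let $\hat y_*$ and $\hat y$ correspond to $w_*$ and $w_\beta$. Thus $\hat y$ is the larger of the zeros of the increasing functions $\hat A$ and $\hat B$, and it may be negative. With $\hat y_+=\max(\hat y,0)$ we have the exact identity
$$
\Psi(w_\beta)=\hat\Phi(\hat y_+)-J_N,\qquad J_N=\lambda_N\int_0^{x_{\min}}\hat A(-s)_+\,\hat B(-s)_+\,ds. \tag{14}
$$
Strict monotonicity and the law of large numbers give $y_N\to y_0$ and, in probability, $\hat y_+\to y_0$ and $(\hat y_*)_+\to y_*$. Also $x_{\min}\to0$ almost surely. If $M_2<\infty$, then $N\,\mathbb P(x^{-2}\ge cN)\to0$ for every $c>0$, so
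$$
\sqrt N\,x_{\min}\to\infty\quad\text{in probability.} \tag{15}
$$

### 5.1 An expansion valid for every $\mu$

**Proposition 7.** Without any tail condition,
$$
F_N=F(\beta_N,\lambda_N)+N^{-1/2}\mathcal G_N-J_N+o_P(N^{-1/2}+J_N).
$$

*Proof.* **The error in Theorem 3.** Applying (2) conditionally on the potential gives
$$
F_N-\Psi(w_\beta)=O_P\big(\hat A(\hat y_*)_+\,\kappa+N^{-1}\log N\big).
$$
We claim that $\hat A(\hat y_*)_+\kappa=o_P(N^{-1/2}+J_N)$. Let $p=\max_i p_i$, so that $\kappa\le p^{1/6}N^{-1/2}$. If $M_2=\infty$, then $y_*>0$ and $p=O_P(1/N)$, and the claim follows.

Let $M_2<\infty$ and fix $\varepsilon>0$. On $\{p\le\varepsilon\}$ we have $\hat A(\hat y_*)_+\kappa\le\beta_N\varepsilon^{1/6}N^{-1/2}$.

To treat $\{p>\varepsilon\}$, put $p_i(y)=1/(N\lambda_N^2(x_i+y)^2)$. By (15), with probability tending to one, $\max_ip_i(y)\le\varepsilon/2$ for all $y\ge-x_{\min}/2$. On $\{p>\varepsilon\}$, every such $y$ then exceeds $\hat y_*$, and
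$$
\hat B(y)=\sum_i(p_i-p_i(y))\ge\varepsilon/2,\qquad \hat A(y)\ge\hat A(\hat y_*).
$$
Hence $J_N\ge\lambda_N\varepsilon x_{\min}\hat A(\hat y_*)_+/4$. By (15), $\hat A(\hat y_*)_+\kappa=o_P(1)J_N$ on this event. Letting $\varepsilon\to0$ proves the claim.

**Replacing $\hat y_+$ by $y_N$.** Let $\mathcal U\subset[0,\infty)$ be a compact interval that is a relative neighborhood of $y_0$ and on which $M_2(\cdot)$ is finite. The functions $k_y(x)=1/(x+y)$, $y\in\mathcal U$, decrease in $y$, and
$$
\mathbb E(k_y-k_{y'})^2\le|M_2(y)-M_2(y')| .
$$
So they can be covered by $O(\varepsilon^{-2})$ brackets of $L^2$ size $\varepsilon$. A class with finite bracketing entropy integral is Donsker [vdV, Theorem 19.5]. Therefore $\sqrt N(\hat M_1(\cdot)-M_1(\cdot))$ is $O_P(1)$ in supremum norm, and asymptotically equicontinuous, on $\mathcal U$. By monotonicity, $\sup_{\mathcal U}(|\hat A|+|\hat B|)=O_P(1)$.

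Let $I$ be the interval between $y_N$ and $\hat y_+$. Then $|I|=o_P(1)$, and $I\subset\mathcal U$ with probability tending to one.

* If $\hat y_+>y_N$, then $A,B\ge0$ on $I$, while one of $\hat A,\hat B$ is $\le0$ throughout $I$.
* If $\hat y_+<y_N$, then $\hat A,\hat B\ge0$ on $I$, while one of $A,B$ is $\le0$ throughout $I$.

So at least one of the pairs $(A,\hat A)$, $(B,\hat B)$ has constant opposite signs on $I$. If it is the first pair, then
$$
\int_I|\hat A|\le|I|\sup_{\mathcal U}|\hat A-A|=o_P(N^{-1/2}).
$$
If it is the second pair, then by equicontinuity
$$
\int_I|\hat B|\le\Big|\int_I(\hat B-B)\Big|=\lambda_N^{-2}\Big|\big[\hat M_1(y)-M_1(y)\big]_{y=y_N}^{y=\hat y_+}\Big|=o_P(N^{-1/2}).
$$
In both cases $\hat\Phi(\hat y_+)-\hat\Phi(y_N)=o_P(N^{-1/2})$.

**Linearization.** Expanding the square in the definition of $\Phi$,
$$
\hat\Phi(y_N)-\Phi(y_N)=\frac1N\sum_i\big(f_N(x_i)-\mathbb Ef_N(x)\big)-\big(\hat A(y_N)-A(y_N)\big)^2,
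$$
where
$$
f_N(x)=\frac{A(y_N)}{\lambda_N(x+y_N)}-\frac12\log(x+y_N).
$$
The square is $O_P(1/N)$. Since $A(y_N)\to(\beta-\beta_c)_+$, dominated convergence gives $f_N\to f$ in $L^2$. So the right side is $N^{-1/2}(\mathcal G_N+o_P(1))$. Now use (14). ∎

### 5.2 Proof of Theorem 1(a) and (b)

We first record two facts. For $\varepsilon\in(0,1)$, let $J_N^\varepsilon$ be $J_N$ with the integral restricted to $[0,(1-\varepsilon)x_{\min}]$. The integrand is nonincreasing, so
$$
(1-\varepsilon)J_N\le J_N^\varepsilon\le J_N. \tag{16}
$$
On the restricted range we have $x_i-s\ge\varepsilon x_i$. Hence, whenever $M_k<\infty$,
$$
\sup_{0\le s\le(1-\varepsilon)x_{\min}}|\hat M_k(-s)-M_k|\to0\quad\text{in probability.} \tag{17}
$$
Indeed, the terms with $x_i\le\delta$ contribute at most $\varepsilon^{-k}\,\mathbb E[x^{-k};x\le\delta]+o_P(1)$, which is small for small $\delta$. For the other terms, $(1-s/x_i)^{-k}\to1$ uniformly.

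(a) If $\lambda<\lambda_+$ or $\beta<\beta_c$, then $y_0>0$, so $J_N=0$ with probability tending to one. In the remaining case $\lambda\ge\lambda_+$ and $\beta=\beta_c$. Then $A(0)=0$, and
$$
J_N\le\lambda x_{\min}|\hat A(0)|=o_P(N^{-1/2}).
$$
Proposition 7 and the central limit theorem finish the proof.

(b) By (16) and (17), $J_N/x_{\min}\to\lambda A(0)B(0)=\Theta$ in probability. By (15), the terms of order $N^{-1/2}$ in Proposition 7 are negligible in comparison. Under $(T_b)$,
$$
\mathbb P(x_{\min}>sa_N)=(1-\mathbb P(x\le sa_N))^N\to\exp(-c_\mu s^{b+1}). \qquad∎
$$

### 5.3 Proof of Theorem 2 and Theorem 1(c)

Assume $(T_b)$ with $b>1$. Then $\mathbb Ex^{-q}<\infty$ for $q<b+1$, and $x_{\min}=O_P(a_N)$. Put $e_N=N^{-1/2}/a_N$, which tends to $0$. We claim that for fixed $\varepsilon$, uniformly in $0\le s\le(1-\varepsilon)x_{\min}$,
$$
\begin{aligned}
\hat M_1(-s)&=M_1+(1+o_P(1))M_2\,s+o_P(e_N),\\
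\hat M_2(-s)&=M_2+(1+o_P(1))\,2M_3^\circ\, s+o_P(e_N).
\end{aligned}\tag{18}
$$

First take $s=0$. We have $\hat M_1(0)-M_1=O_P(N^{-1/2})=o_P(e_N)$. Define $r\in(1,2)$ by $1/r=1/2+1/(b+1)$. Then $2r<b+1$, so $x^{-2}\in L^r$. The Marcinkiewicz–Zygmund law of large numbers gives
$$
\hat M_2(0)-M_2=o_P(N^{1/r-1})=o_P(e_N).
$$

Next, $\frac{d}{ds}\hat M_k(-s)=k\hat M_{k+1}(-s)$. So (17) gives the first line of (18), and also the second line when $b>2$.

If $1<b\le2$, choose $q$ with $(b+3)/2<q<b+1$. Then $q<3$, and
$$
0\le\hat M_2(-s)-\hat M_2(0)\le2\varepsilon^{-3}x_{\min}\hat M_3(0)\le2\varepsilon^{-3}x_{\min}^{\,q-2}\,\frac1N\sum_ix_i^{-q}=O_P(a_N^{q-2})=o_P(e_N).
$$
This proves (18).

By (18), with probability tending to one, throughout the restricted range,
$$
\tilde A((1+\varepsilon)s)-\varepsilon e_N\le\hat A(-s)\le\tilde A((1-\varepsilon)s)+\varepsilon e_N ,
$$
and the same holds for $\hat B$ and $\tilde B$. The functions $\tilde A_+$ and $\tilde B_+$ are uniformly bounded and nonincreasing. Multiplying the positive parts, integrating and rescaling $s$, we obtain
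$$
(1-\varepsilon)\mathcal J_N-C\varepsilon e_Nx_{\min}\le J_N^\varepsilon\le(1-\varepsilon)^{-1}\mathcal J_N+C\varepsilon e_Nx_{\min},
$$
with $C$ independent of $\varepsilon$ and $N$. Here $e_Nx_{\min}=O_P(N^{-1/2})$. Using (16) and letting $\varepsilon\to0$,
$$
J_N=\mathcal J_N+o_P(N^{-1/2}+\mathcal J_N).
$$
Proposition 7 now gives the expansion in Theorem 2.

For the joint limit, let $\bar f=f-\mathbb Ef(x)$ and fix $s\ge0$. By Cauchy–Schwarz, $\mathbb E[|\bar f(x)|;\,x\le sa_N]=o(N^{-1/2})$. Therefore
$$
\mathbb E\big[e^{it\mathcal G_N};\,x_{\min}>sa_N\big]=\Big(1-\frac{t^2\operatorname{Var}f}{2N}-\frac{c_\mu s^{b+1}}N+o(N^{-1})\Big)^N\longrightarrow\mathbb Ee^{it\mathcal G}\;\mathbb P(\Xi>s).
$$
This proves Theorem 2. If $\lambda_N=\lambda_+$, then $\tilde B\le0$, so $\mathcal J_N=0$ and Theorem 1(c) follows. ∎
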